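# The Leakage–Overhead Tradeoff of the Memory Side Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** A memory controller can hide which blocks a program requests by reading and moving additional blocks. Hiding everything is known to cost a logarithmic factor in bandwidth. This paper determines how much must leak when less bandwidth is available. Consider a memory of $N$ blocks of at least polylogarithmic size, a private memory of $m$ blocks, and any constant overhead $t\ge1$. The minimum maximal leakage per request is shown to be $(\lambda(t)+o(1))\log(N/m)$. The function $\lambda$ is given explicitly by the renewal function of the uniform distribution, and $\lambda(t)\sim 1/(4t)$. The converse allows arbitrary coding of the data and holds for mutual information as well. For growing overheads, up to a constant multiple of $\log(N/m)$, the minimum leakage is shown to be $\Theta(\log(N/m)/t)$. Finally, every $\epsilon$-differentially private RAM is shown to require overhead $\Omega(\log(N/m)/(1+\epsilon))$. For arbitrary encodings, this improves the known dependence on $\epsilon$ exponentially.

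## I. Introduction

How much must a computer reveal about the data it touches? Encryption protects the contents of a memory, but the addresses that are accessed remain visible. For example:

- A secure processor exposes addresses on the bus to its external memory.
- A client of a storage service shows the server which records it fetches.
- A process that shares memory hardware with an attacker affects the attacker's delays through the addresses it uses.

Issa, Wagner, and Kamath [1] introduced *maximal leakage* to measure such side channels and to guide the design of countermeasures. They determined the optimal mechanism for the Shannon cipher system. Memory controllers are one of their motivating examples, but appear there as a system whose leakage is hard to analyze. We solve the design problem for the access-pattern channel:

*If a controller may read $t$ blocks for each block requested, what is the least it can leak?*

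### A. Existing Approaches

The two extremes are understood. An unprotected memory has overhead $1$ and leaks $\log N$ bits per request. An oblivious RAM (ORAM) [2] leaks nothing, and its optimal overhead is logarithmic [3]–[5]. The simplest compromise between them saves little.

**Example 1.** Split the memory into $2^\ell$ parts and run a separate ORAM on each, as in [8]. This leaks $\ell$ bits per request. With a small private memory, the overhead has order $\log N-\ell$. It remains logarithmic even when half of the address bits are revealed.

Patel, Persiano, and Yeo [6] asked what privacy is achievable with small overhead, and studied the question using differential privacy. Their lower bounds assume that blocks are moved as indivisible objects. For arbitrary encodings, they note that the method of [7] gives only $t=\Omega(e^{-\epsilon}\log(N/m))$. This leaves open whether constant overhead is possible with $\epsilon=O(\log\log N)$.

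### B. Contributions

**The exact tradeoff.** Theorem 1 gives the optimal leakage, including its leading constant, at every constant overhead. For instance, overhead $2$ reduces the leakage to $0.2469\ldots\times\log(N/m)$ bits per request, and no encoding does better.

**All overheads.** Theorem 2 shows that the optimal leakage is inversely proportional to the overhead until the overhead reaches the order of the ORAM lower bound. Thus a budget of $\ell$ bits divides the overhead by a factor of order $\ell$, whereas Example 1 only subtracts a term of order $\ell$.

**Other leakage measures.** Our converse is for mutual information, and our schemes bound maximal leakage. Hence the same tradeoff holds for the Shannon capacity of the side channel and for every Sibson capacity of order at least one. The converse also shows that constant overhead forces $\epsilon=\Omega(\log(N/m))$ for arbitrary encodings (Corollary 1).

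### C. Related Work

The closest converses are those of Larsen and Nielsen [3] and Persiano and Yeo [7]. Like them, we use the information-transfer method of Pătraşcu and Demaine [13]. Classifying cells by the time of their last write goes back to Fredman and Saks [14]. The new ingredient is an accounting that loses no constant factor. It separates the information read to answer a request from the information read to hide later requests.

Our schemes use hierarchical tables [2], several tables per level [15], and random tags [16]. The merging times are random and are adapted to the workload by Blackwell's approachability method [17], implemented with exponential weights.

Other relaxations of obliviousness appear in [9]–[11], and a recent system exploits temporal locality to reduce overhead [12]. These works do not characterize the optimal leakage.

### D. Outline

Section II gives the model and the results, and introduces the one-dimensional game behind the formula. Sections III and IV prove achievability and the converse. Section V treats growing overheads and differential privacy. Section VI discusses what remains open. The game is solved in the Appendix.

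## II. The Memory Side Channel

### A. Problem Setup and Statement of Results

Logarithms are to base $2$. A program uses $N$ blocks of $B=bw$ bits, initially zero. Request number $\tau$ specifies an address and a value $d_\tau$. It returns the content of that block and replaces it by $d_\tau$. Let $X$ be the sequence of $T$ requests. We use the cell-probe model of [3], with the following threat model.

- The controller stores the data, in any encoding, in an external memory of $w$-bit cells. It must answer each request correctly before seeing the next.
- Between requests it retains at most $mB$ private bits. It also knows $\tau$ and a secret random tape, on which the initial state may depend. Within a request, it may use everything it has read during that request.
- For each request, the adversary sees the addresses of the cells read and written, but not their contents. This observation is $Y$. Its restriction to the first $\tau$ requests is $Y^\tau$.
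- The designer knows neither the distribution of $X$ nor the secret of interest.

**Definition 1.** A controller has *overhead* $t$ if, for every request sequence, it reads at most $tbT$ cells in expectation. Its *leakage* is
$$\mathcal L(X\to Y)=\log\sum_y\max_x P_{Y|X}(y|x).$$

By [1, Theorems 1 and 7], when $X$ has full support, $2^{\mathcal L(X\to Y)}$ is the largest factor by which $Y$ increases the probability of guessing a randomized function of $X$. Moreover, $\mathcal L(X\to Y)\ge I(X;Y)$ for every input distribution [1, Corollary 3].

Write $\Lambda=\log(N/m)$. We let $N\to\infty$ under the following assumptions.

- (A1) $m=\lfloor N^\mu\rfloor$ for a constant $\mu\in[0,1)$.
- (A2) $w/\log N\to\infty$ and $b\ge\log^4N$.
- (A3) $T=\lfloor N^a\rfloor$ for a constant $a>1$.

Let $U$ be the renewal function of the uniform distribution on $[0,1]$, and let $W$ be its integral. Both vanish for $r<0$. For $r\ge0$,
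$$U(r)=1+\int_{r-1}^rU,\qquad W(r)=\int_0^rU=r+\int_{r-1}^rW. \tag{1}$$
Explicitly, $U(r)=\sum_{k=0}^{\lfloor r\rfloor}(k-r)^ke^{r-k}/k!$. Define $\lambda$ on $[1,\infty)$ by
$$t=1+\frac{W(r)}{U(r)},\qquad \lambda(t)=\frac1{U(r)},\qquad r\ge0. \tag{2}$$
Lemma 1 below shows that each $t\ge1$ corresponds to exactly one $r$.

**Theorem 1.** Assume (A1)–(A3) and fix $t\ge1$.

1. There are controllers with overhead $t+o(1)$ and
$$\tfrac1T\mathcal L(X\to Y)\le(\lambda(t)+o(1))\log(N/m).$$
2. There are input distributions under which all controllers with overhead $t+o(1)$ satisfy
$$\tfrac1T\mathcal L(X\to Y)\ge\tfrac1TI(X;Y)\ge(\lambda(t)-o(1))\log(N/m).$$

**Remark 1.** The converse does not charge for writes. The scheme writes at most $(t+o(1))bT$ cells in expectation, uses only fresh coin tosses, and supports plain reads as well as exchanges. If $\mu\ge1/2$, it never holds more than $m$ blocks, even within a request. The same is true for every $\mu>0$ once $t$ exceeds a constant depending on $\mu$.

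**Example 2.** On $[0,1]$ we have $U(r)=e^r$, so $\lambda(t)=2-t$ for $1\le t\le2-1/e$. Taking $r=1+\ln2$ gives
$$\lambda(2)=\frac1{2(e-\ln2)}\approx0.2469.$$
The elementary renewal theorem gives $U(r)\sim2r$, hence $W(r)\sim r^2$ and $\lambda(t)\sim1/(4t)$.

The next result allows $t$ to grow with $N$.

**Theorem 2.**

1. There are absolute constants $c_0,C_0>0$ with the following property. If $b,m\ge1$, $w\ge\log N$, and $T\ge N\ge m$, then every controller with overhead $t\ge1$ satisfies
$$\tfrac1T\mathcal L(X\to Y)\ge c_0\frac{\log(N/m)}t-C_0.$$
The same bound holds for $\frac1TI(X;Y)$ under some input distribution.
2. Under (A1)–(A3), for every $1\le t\le\Lambda$ there is a controller with overhead $t$ and $\frac1T\mathcal L(X\to Y)=O(\Lambda/t)$.

At zero leakage, part 1 recovers the $\Omega(\log(N/m))$ bound of [3] for error-free controllers.

A controller is *$\epsilon$-differentially private* if changing one request changes the probability of any event concerning $Y$ by a factor of at most $e^\epsilon$.

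**Corollary 1.** Under the hypotheses of Theorem 2(1), every $\epsilon$-differentially private controller has $t=\Omega(\log(N/m)/(1+\epsilon))$.

An exchange is a read followed by a write. Therefore Theorem 2(1) and Corollary 1 also apply, up to constants, to memories with separate read and write requests.

### B. A Game on the Unit Interval

The formula (2) has the following origin. Suppose blocks are stored in tables according to when they were last requested. From time to time, small tables are merged and mixed into larger ones. A request then reveals little more than the table it reads.

Measure time on a logarithmic scale, so that $\alpha\in[0,1]$ stands for $m(N/m)^\alpha$ requests. A *schedule* is a finite multiset $S\subset(0,1]$ of scales at which merges occur. Let
$$k_S(\alpha)=|S\cap[0,\alpha]|,\qquad \ell_S(\alpha)=\alpha-\max\big(\{0\}\cup(S\cap[0,\alpha])\big).$$
A block requested at age $\alpha$ has been moved $k_S(\alpha)$ times, and naming its table takes about $\ell_S(\alpha)\Lambda$ bits.

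In the game, the designer chooses $S$, the workload chooses $\alpha$, and the designer pays $\ell_S(\alpha)+\theta k_S(\alpha)$. Its value turns out to be
$$c(\theta)=\min_{r\ge0}\frac{1+\theta W(r)}{U(r)},\qquad \theta>0.$$
Let $r(\theta)$ be the smallest minimizer. The following lemmas are proved in the Appendix. Derivatives are taken from the right.

**Lemma 1.** The function $U'/U$ is nonincreasing, and $W/U$ is an increasing bijection of $[0,\infty)$. For every $t\ge1$ and $\theta>0$,
$$c(\theta)\le\lambda(t)+\theta(t-1),$$
and for each $t$ equality holds for some $\theta\in(0,1]$. Also, $r(\theta)$ is nonincreasing, $r(1)=0$, and $c(\theta)\to0$ as $\theta\to0$.

**Lemma 2.** Fix $t\ge1$. For every $p\in[0,1]$ there is a random schedule $S$, whose size is bounded in terms of $t$ alone, such that for all $\alpha\in[0,1]$,
$$\mathbf E\big[p(\ell_S(\alpha)-\lambda(t))+(1-p)(k_S(\alpha)-(t-1))\big]\le0.$$
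Given $\gamma>0$, if $t$ is large enough, consecutive points of $\{0\}\cup S$ can be required to differ by at most $\gamma$.

For the converse we need a fractional version of the game. Given $0=R_0\le R_1\le\dots\le R_K$, let
$$g_R(j)=\frac1K\sum_{i=1}^{j}(1-R_j+R_{i-1})^+.$$

**Lemma 3.** For every $\theta>0$ and $K\ge1$, there is a distribution $f^\star$ on $\{1,\dots,K\}$ such that every such sequence $R$ satisfies
$$\sum_jf_j^\star\big(g_R(j)+\theta R_j\big)\ge c(\theta)-1/K.$$

## III. Achievability Proof of Theorem 1

We bound leakage by counting descriptions.

**Lemma 4.** Suppose $Y=\phi(\mathsf D,\Xi)$, where $\mathsf D$ ranges over a fixed set of size $n$ and the law of $\Xi$ is the same for every input. Then $\mathcal L(X\to Y)\le\log n$.

*Proof.* For every $x$, we have $P_{Y|X}(y|x)\le\sum_{\mathsf d}\Pr(\phi(\mathsf d,\Xi)=y)$. The right side does not depend on $x$, and its sum over $y$ is $n$. ∎

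We also use the following result [18], [19]. A RAM of $n$ words can be simulated online and without error, using $O(1)$ private words and $O(\log^3n)$ expected amortized accesses per operation, so that the law of the access pattern depends only on the number of operations.

All bookkeeping is kept in such an ORAM. This includes the position of each block, the status of each slot, and the boundaries of tables and buckets. We spend a fixed number of ORAM operations on each request, slot, or bucket that is processed. By (A2), each costs $o(b)$ cell reads.

### A. The Scheme

Each request ends one *version* of a block and creates a new one. A version is *live* until it is requested. Every version, including the initial ones, receives an independent uniform tag of $\lceil\log N\rceil$ bits. Its tag, address, and creation time form a one-cell header.

Choose powers of two $z=\Theta(\log^2N)$ and $M=\Theta(N\log^3N)$. Let $n_0$ be the largest power of two not exceeding $\max\{1,m/4\}$.

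A *table of span* $n$, where $n$ is a power of two, holds at most $n$ versions. They are grouped by their leading tag bits into $\max\{1,n/z\}$ buckets. The buckets are stored consecutively, without padding, in previously unused cells.

Time is divided into *epochs* of $M$ requests. At the start of an epoch, all live versions are in a base table of span $2^{\lceil\log N\rceil}$. The controller chooses powers of two $n_0<n_1<\dots<n_k\le N$, as specified in Section III-B, and proceeds as follows.

1. On a request, it takes the live version from its private buffer or reads it from its slot. It marks that version dead and puts the new version in the buffer.
2. After every $n_0$ requests, it empties the buffer into a table of span $n_0$.
3. For $i=1,\dots,k$ in order, after every $n_i$ requests, it merges the $n_i/n_{i-1}$ current tables of span $n_{i-1}$ into one table of span $n_i$. For each tag prefix in turn, it reads the live versions in the corresponding bucket of every table, splits them into finer buckets, and writes them out. Dead versions are not read.
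4. At the end of the epoch, it copies the $N$ live versions to a new array and sorts them by tag with Batcher's network [21]. This produces the next base table with $O(N\log^2N)=o(M)$ block accesses.

The *description* of a run lists, in order of occurrence:

- the spans used in each epoch;
- the load of every bucket written;
- for each request, the table or buffer that holds the version, and its offset within its bucket.

Loads and offsets are written with $\lceil\log(2z+1)\rceil$ bits. A table is named by its span and by its rank among the tables of that span, counted backward in time. With a prefix code, this takes $\log(\text{rank})+O(\log\log N)$ bits.

The controller tracks the length of the description, and produces each field before making any access that depends on it. If a load would exceed $2z$, or the length would exceed a budget fixed below, it stops the description and enters *fallback mode*. It writes out the buffer, padded to $n_0$ slots. It then serves each outstanding request by scanning all slots ever written and appending the new version.

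Let $\Xi$ consist of the tags of the $T$ requested versions and the access pattern of the bookkeeping ORAM, extended by dummy operations to a fixed length. The description and $\Xi$ together determine $Y$. No version is requested twice, so these tags are independent and uniform for every input. The ORAM pattern has a fixed law given the input and all other coins. Lemma 4 therefore bounds the leakage by the budget plus one bit.

### B. Analysis of One Epoch

Given $p$, draw $S$ from Lemma 2. Independently draw $\nu$ uniformly from $\{1,\dots,\lceil\sqrt{\log N}\rceil\}$. Put $\Lambda'=\Lambda-(\log N)^{2/3}$, and let $n_1,\dots,n_k$ be the distinct values of
$$n(s)=n_0\,2^{\nu+\lfloor s\Lambda'\rfloor},\qquad s\in S.$$
These are at most $N$ for large $N$.

Fix the input, and ignore fallback mode for now. Let $\ell$ be the description length of the epoch divided by $M\Lambda$. Let $u$ be the number of versions moved in step 3, counted with multiplicity, divided by $M$. Both are bounded by constants and do not depend on the tags.

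Consider one of the $M$ versions created in the epoch. Let $y$ be its lifetime, truncated at the start of the next epoch, and set
$$\alpha=\min\big\{1,\,(\log(y/n_0)-\nu)^+/\Lambda'\big\}.$$
Note that $\alpha$ is independent of $S$.

If $s\in S$ and $s\le\alpha$, then $n(s)\le y$. So if the version is requested in this epoch, it has already reached a table of span at least $n(s)$. If its table has span $n$, the rank of that table is at most $y/n+1$. Moreover, $\log(y/n_0)\le\alpha\Lambda'+o(\log N)$, where for $\alpha=1$ we use $y\le M$. Naming the table thus takes at most $\ell_S(\alpha)\Lambda+o(\log N)$ bits. All other fields, including requests to the base table, take $O(M\log\log N)$ bits in total. Hence $\ell$ is at most the average of $\ell_S(\alpha)$ over the $M$ versions, plus $o(1)$.

A version is moved into a table of span $n(s)$ only if it is live at the time of that merge. Only an $O(1/\log N)$ fraction of versions are created within $n(s)/\log N$ requests of the merge. Any other version that is moved has $y\ge n(s)/\log N$. If also $s>\alpha$, then $\nu$ lies in an interval of length $1+\log\log N$ determined by $s$ and $y$. This has probability $o(1)$. Hence $\mathbf Eu$ is at most the average of $\mathbf Ek_S(\alpha)$, plus $o(1)$.

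By Lemma 2, there is a sequence $\chi_N\to0$, independent of the input and of $p$, such that
$$\mathbf E\big[p(\ell-\lambda(t))+(1-p)(u-(t-1))\big]\le\chi_N. \tag{3}$$

### C. Meeting Both Constraints

Let $Q=\lceil T/M\rceil=N^{\Omega(1)}$ be the number of epochs, completing the last one arbitrarily for the analysis. Define
$$\Phi_e=\exp\Big(Q^{-1/2}\sum_{e'\le e}(\ell_{e'}-\lambda(t))\Big)+\exp\Big(Q^{-1/2}\sum_{e'\le e}(u_{e'}-(t-1))\Big).$$
In epoch $e+1$, let $p$ be the first term divided by $\Phi_e$. The controller can compute it from two integer counters. By (3) and boundedness,
$$\mathbf E[\Phi_{e+1}\mid\text{past}]\le\Phi_e\big(1+\chi_NQ^{-1/2}+O(1/Q)\big).$$
Thus $\mathbf E\Phi_Q=O(\exp(\chi_N\sqrt Q))$.

Put $\chi=\chi_N+Q^{-1/4}$. By Markov's inequality, except with probability $O(\exp(-Q^{1/4}))$,
$$\sum_e\ell_e\le Q(\lambda(t)+\chi),\qquad\sum_eu_e\le Q(t-1+\chi).$$
Set the budget to $QM\Lambda(\lambda(t)+\chi)$. This gives the claimed leakage.

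Every bucket load is bounded by one of $\operatorname{poly}(N)$ binomial variables, each of mean at most $z$. By the Chernoff bound, some load exceeds $2z$ with probability at most $\operatorname{poly}(N)e^{-z/3}$. Fallback mode therefore has probability $N^{-\omega(1)}$, and it reads at most $\operatorname{poly}(N)$ blocks. The expected number of cell reads is at most
$$(b+1)\big(T+QM(t-1+\chi)+o(T)\big)+O(T\log^3N)=(t+o(1))bT.$$
The same count bounds the writes.

Finally, a merge holds at most $2zn_i/n_{i-1}$ versions at once. If $\mu>0$ and the gaps of the schedule are at most $\gamma=\mu/(1-\mu)$, this is at most $2z\,2^{\gamma\Lambda'+\nu+1}=o(m)$. The gap condition is automatic for $\mu\ge1/2$, and Lemma 2 provides it for large $t$. This proves Theorem 1(1) and the workspace claim in Remark 1. ∎

## IV. Converse Proof of Theorem 1

We construct a workload with requests at many time scales. To hide a request, the controller must have read information about the requested block in advance, without knowing which block would be chosen. We compute the cost of doing so. Sections IV-A to IV-D do not use (A1)–(A3).

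### A. The Input Distribution

Fix integers $K\ge1$, $D\ge2$, and $L_1\ge m$. Fix rationals $f_1,\dots,f_K\ge0$ with sum $1-\delta$, where $\delta D\ge1$. We require that a common denominator $q$ of the $f_j$ divides $L_1$. Set $L_k=L_1D^{2(k-1)}$, and assume $L_{K+1}\le N$.

Divide time into consecutive *$k$-windows* of length $L_k$, and also into *$k$-phases* of length $DL_k$. A $k$-phase contains $D$ $k$-windows, and a $(k+1)$-window contains $D$ $k$-phases. The $(K+1)$-windows are called *segments*.

We assume that $L_{K+1}$ divides $T$. Otherwise we pass to the longest prefix with this property. Doing so changes the overhead and the leakage per request by a factor of at most $2$ if $T\ge N$, and by a factor $1+o(1)$ under (A3).

In each successive run of $q$ requests, independently assign *types* in uniformly random order, so that type $j$ occurs $qf_j$ times. The remaining requests are *idle*. A request of type $j$ in the first $j$-phase of its $(j+1)$-window is also made idle. Let $\Theta$ be the resulting type sequence. The fraction of requests of type $j$ is $\varphi_j=f_j(1-1/D)$. Put $\varphi=\sum_j\varphi_j$.

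A request $\tau$ of type $j$ chooses its *target* $V_\tau$ uniformly among the live requests of the preceding $j$-phase, meaning those not yet targeted. It uses the address of its target. An idle request has $V_\tau=\varnothing$ and uses the address $\tau\bmod L_{K+1}$, which is new in its segment. The values $d_\tau$ are independent and uniform. Thus a non-idle request must return $d_{V_\tau}$, and $V^T$ is a function of $X$.

Let $F_j=1-\sum_{k<j}f_k$. When the type-$j$ requests to a phase begin, its number of live requests is deterministic and at least $F_jDL_j$. Each of these $f_jDL_j$ requests lowers the number by one, and no other request targets the phase in the meantime. The number therefore stays at least $\delta DL_j\ge L_j$.

An earlier time is *at level $k$* from $\tau$ if the two lie in the same $(k+1)$-window but in different $k$-windows. A read has level $k$ if the last write to its cell is at level $k$ from the current request. If an $i$-window precedes $\tau$ in the same segment, all of its times are at the same level $k\ge i$ from $\tau$. Let $n_\tau$ be the number of reads in request $\tau$, and let $n_{\tau,k}$ be the number of those of level $k$.

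### B. A Conservation Law

Fix the random tape and $V^T$, so that only the values are random. Entropies in the following definitions are taken in this conditional space. We later average over the tape and $V^T$.

Let $I$ be a window, and let $\tau$ be a later request in its segment. Let $P_{I,\tau}$ list the reads in request $\tau$ of cells last written during $I$. For each such read, it gives the ordinal number within the request and the content. Let $Z_{I,\tau}$ consist of the private state at the end of $I$ and the lists $P_{I,\tau'}$ for all $\tau'<\tau$ after $I$. Let $d_{I^c}$ denote the values of all requests outside $I$.

Given $(Z_{I,\tau},d_{I^c})$, one can simulate the controller before $I$, and also from the end of $I$ through request $\tau-1$. Indeed, an unlisted read concerns a cell whose last write, if any, has already been simulated. Given $P_{I,\tau}$ as well, the simulation continues through request $\tau$, one read at a time.

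For $v\in I$, define
$$h_{I,\tau}(v)=\frac1BI(d_v;Z_{I,\tau}\mid d_{I^c}),\qquad
\xi_{I,\tau}=\frac1BH(P_{I,\tau}\mid Z_{I,\tau},d_{I^c},d_{V_\tau}),$$
where $d_\varnothing$ is a constant. The first quantity is the fraction of $d_v$ that has already left $I$. It depends only on the tape and $V^{\tau-1}$. The second is the new information taken from $I$ in excess of the current answer.

**Lemma 5.** With sums over $\tau'$ restricted to times after $I$,
$$\sum_{v\in I\text{ live before }\tau}h_{I,\tau}(v)+\sum_{\tau'<\tau:\,V_{\tau'}\in I}h_{I,\tau'}(V_{\tau'})\le m+\sum_{\tau'<\tau}\xi_{I,\tau'}.$$
This also holds when $\tau$ is the first time after the segment.

*Proof.* If $V_{\tau'}\in I$, then $d_{V_{\tau'}}$ is determined by $(P_{I,\tau'},Z_{I,\tau'},d_{I^c})$. Otherwise it is determined by $d_{I^c}$. The chain rule gives
$$\frac1BH(Z_{I,\tau}\mid d_{I^c})\le m+\sum_{\tau'<\tau}\xi_{I,\tau'}+\sum_{\tau'<\tau:\,V_{\tau'}\in I}\big(1-h_{I,\tau'}(V_{\tau'})\big).$$
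By independence of the values, the left side is at least $\sum_{v\in I}h_{I,\tau}(v)$. Each $v$ targeted after $I$ and before $\tau$ contributes $1$ to this sum. Cancel these contributions. ∎

### C. The Cost of Hiding

Define
$$\sigma_k=\frac m{L_k}+\max_{i\le k}\frac1T\,\mathbf E\sum_\tau\sum_I\xi_{I,\tau},$$
where $I$ ranges over the $i$-windows at level $k$ from $\tau$. The next lemma shows that this information must be paid for in addition to the answers.

**Lemma 6.** A controller with overhead $t\ge1$ satisfies
$$\sum_k\sigma_k\le t\Big(1+\frac{\log N+2K+3}w\Big)+\frac KB+\frac{Km}{L_1}-\Big(\varphi-\frac{2Kt}{\delta D}\Big)^+.$$

*Proof.* Fix the tape, $V^T$, a request $\tau$, and $i\le k$. Let $\Pi$ be the set of times at level $k$ from $\tau$. Below, $I$ ranges over the $i$-windows in $\Pi$.

Set $\rho_r=(I,\text{content})$ if the $r$th read of request $\tau$ concerns a cell last written in such a window $I$. Set $\rho_r=\bot$ otherwise. Let $\rho_r^I$ equal $\rho_r$ if it names $I$, and $\bot$ otherwise. Then $(\rho_r^I)_r$ is equivalent to $P_{I,\tau}$. We can encode $\rho$ with two bits per read, a stop bit, and the entries other than $\bot$. Hence
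$$H(\rho)\le(w+\log N+1)\mathbf En_{\tau,k}+2\mathbf En_\tau+1. \tag{4}$$

Let $C$ consist of the values of all requests outside $\Pi$, the private state at the start of the current $k$-window, and the contents read in that window before request $\tau$. For any distribution of $\rho_r$,
$$\sum_IH(\rho_r^I)\le H(\rho_r)+2\Pr(\rho_r\ne\bot),$$
because $-(1-\pi)\log(1-\pi)\le2\pi$ for $\pi\in[0,1]$. Apply this conditionally on $(\rho_{<r},C,d_{V_\tau})$. For each $I$, the simulation shows that these conditioning variables are functions of $(\rho^I_{<r},Z_{I,\tau},d_{I^c},d_{V_\tau})$. Summing over $r$ gives
$$B\sum_I\xi_{I,\tau}\le H(\rho\mid C,d_{V_\tau})+2\mathbf En_{\tau,k}. \tag{5}$$

Suppose now that $\tau$ has type $k$. Then $(C,\rho)$ determines the answer. Indeed, a read not recorded in $\rho$ concerns a cell last written in the current $k$-window, before $\Pi$, or never, and $C$ determines its content. Therefore
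$$H(\rho\mid C,d_{V_\tau})\le H(\rho)-H(d_{V_\tau}\mid C). \tag{6}$$

Let $J$ be the preceding $k$-phase, and let $n'$ be the number of reads in the current $k$-window before $\tau$. Given the values outside $J$ and the state at the start of that window, the possible sequences of contents form a prefix-free set. Thus
$$\sum_{v\in J}I(d_v;C)\le H(C\mid d_{J^c})\le mB+w\mathbf En'.$$
The definition of $C$ does not involve $V_\tau$, which is uniform on at least $\delta DL_k$ elements of $J$. Average over the tape and the targets. Then sum over the at most $L_k$ requests of type $k$ in each $k$-window, and over the windows. This gives
$$\mathbf E\sum_{\tau\text{ of type }k}I(d_{V_\tau};C)\le\frac{BT(m/L_k+t)}{\delta D}\le\frac{2tBT}{\delta D}.$$
Hence the nonnegative terms $H(d_{V_\tau}\mid C)$, summed over all types, have expected total at least $BT(\varphi-2Kt/(\delta D))^+$.

Combine (4) and (5), using (6) when $\tau$ has type $k$. The resulting bound does not depend on $i$. Sum it over $\tau$ and $k$, using $\sum_kn_{\tau,k}\le n_\tau$ and $\mathbf E\sum_\tau n_\tau\le tbT$. ∎

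For a request $\tau$ of type $j\ge i$, let $h^i_\tau=h_{I,\tau}(V_\tau)$, where $I$ is the $i$-window of its target. Put
$$\eta_{ij}=\frac1T\,\mathbf E\sum_{\tau\text{ of type }j}h^i_\tau.$$

**Lemma 7.** For $i\le j$,
$$\eta_{ij}\le\frac{f_j}{F_j}\Big(\sum_{k=i}^j\sigma_k-\sum_{k=i}^{j-1}\eta_{ik}\Big). \tag{7}$$
Consequently, with $R_j=\sum_{k\le j}\sigma_k/F_k$,
$$\sum_{k=i}^j\eta_{ik}\le\sum_{k=i}^jf_k(R_k-R_{i-1}). \tag{8}$$

*Proof.* For a $j$-phase $J$, define
$$\Gamma_J=\sum_{I\subset J}\Big(m+\sum_\tau\xi_{I,\tau}-\sum_{\substack{\tau\text{ of type in }[i,j-1]\\V_\tau\in I}}h^i_\tau\Big).$$
Here $I$ ranges over $i$-windows, and $\tau$ over times after $I$ in the same $(j+1)$-window. Lemma 5 gives $\Gamma_J\ge0$. Also, $\sum_J\mathbf E\Gamma_J$ is at most $T$ times the parenthesis in (7).

Suppose $J$ receives type-$j$ requests, at times $\tau_1<\dots<\tau_n$, where $n=f_jDL_j$. Let $a_l=a_1-l+1$ be the number of live requests in $J$ just before $\tau_l$. Given the tape, $\Theta$, and the earlier targets, the target is uniform among them. Summing Lemma 5 over $I\subset J$ therefore yields
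$$a_l\,\mathbf Eh^i_{\tau_l}\le\mathbf E\Gamma_J-\sum_{l'<l}\mathbf Eh^i_{\tau_{l'}}.$$
So the right side retains at least a fraction $1-1/a_l$ of its value when $l$ increases by one. These factors telescope to $(a_1-n)/a_1$. Thus
$$\sum_l\mathbf Eh^i_{\tau_l}\le\frac n{a_1}\mathbf E\Gamma_J\le\frac{f_j}{F_j}\mathbf E\Gamma_J.$$
Summing over $J$ proves (7).

Let $\Sigma_j=\sum_{k=i}^j\sigma_k$. Denote the left and right sides of (8) by $A_j$ and $A_j^\star$, both zero at $j=i-1$. By (7),
$$A_j\le(1-f_j/F_j)A_{j-1}+(f_j/F_j)\Sigma_j.$$
Induction gives $\Sigma_j-A^\star_{j-1}=F_j(R_j-R_{i-1})$. Hence $A^\star$ satisfies the same recursion with equality. Since $f_j\le F_j$, it follows that $A_j\le A^\star_j$. ∎

### D. The Adversary

Fix $\kappa\in(0,1)$. A request *exposes* a window if at least $\kappa b$ of its reads concern cells last written there. Let $e_{ij}$ be $1/T$ times the expected number of type-$j$ requests that expose the $i$-window of their target.

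If that window $I$ is not exposed, then $P_{I,\tau}$ can be described in at most $\kappa B+2n_\tau+1$ bits. Together with $(Z_{I,\tau},d_{I^c})$, it determines the answer. So, in the conditional space,
$$B(1-h^i_\tau)=H(d_{V_\tau}\mid Z_{I,\tau},d_{I^c})\le B\Pr(I\text{ exposed})+\kappa B+2\mathbf En_\tau+2.$$
Averaging gives
$$e_{ij}\ge(1-\kappa)\varphi_j-\eta_{ij}-\beta_j,\qquad\text{where }\beta_j\ge0,\quad\sum_j\beta_j\le4t/w. \tag{9}$$

Now let all variables be random, and define
$$\mathcal J=\frac1T\sum_\tau I(V_\tau;Y^\tau\mid V^{\tau-1})\le\frac1TI(V^T;Y)\le\frac1TI(X;Y).$$

**Lemma 8.** With $G=\sum_{i\le j}e_{ij}$,
$$\mathcal J\ge2(G-1)\log D-2\log(G+1)-\log\Big(3+\frac{3t}{\kappa K}\Big)+\frac{H(\Theta)}T-\varphi\log K.$$

*Proof.* For a request of type $j$, let $G_\tau$ count the indices $i\le j$ for which the $i$-window of the target is exposed. Put $G_\tau=0$ for idle requests. Then $G=\frac1T\sum_\tau\mathbf EG_\tau$.

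The adversary guesses $V_\tau$ from $Y^\tau$ by one of three equally likely rules.

1. Guess $\varnothing$.
2. Choose $j$ uniformly from $\{1,\dots,K\}$, and guess a uniform time in the current $(j+1)$-window.
3. Choose a uniform read of request $\tau$, and choose $g\ge1$ with probability $1/(g(g+1))$. If the read has level $k\ge g$, guess a uniform time in the $(k-g+1)$-window containing the last write to its cell.

Let $\pi_\tau$ be the probability of a correct guess given $(V_\tau,Y^\tau)$. Then $H(V_\tau\mid Y^\tau)\le\mathbf E[-\log\pi_\tau]$.

For an idle request, $\pi_\tau\ge1/3$. For a request of type $j$, rule 2 gives $\pi_\tau\ge1/(3KL_{j+1})$. If $G_\tau=g\ge1$, then the $(j-g+1)$-window of the target is exposed, since the windows are nested. The reads that expose it have level $j$. Rule 3 then gives
$$\pi_\tau\ge\frac{\kappa b}{3n_\tau\,g(g+1)L_{j-g+1}}.$$
In either case,
$$-\log\pi_\tau\le\log(3KL_j)+2(1-G_\tau)\log D+2\log(G_\tau+1)+\log\Big(1+\frac{n_\tau}{\kappa bK}\Big).$$

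On the other hand, $V^T$ determines $\Theta$, and each type-$j$ target is uniform on at least $L_j$ choices. Hence
$$H(V^T)\ge H(\Theta)+T\sum_j\varphi_j\log L_j.$$
Now use $T\mathcal J\ge H(V^T)-\sum_\tau H(V_\tau\mid Y^\tau)$ and Jensen's inequality. ∎

### E. Completing the Proof

By Lemma 1, choose $\theta\in(0,1]$ with $c(\theta)=\lambda(t)+\theta(t-1)$. Fix $K$ and a small rational $\delta>0$, and put $\kappa=\delta$. With $f^\star$ from Lemma 3, choose rationals $f_j\ge(1-2\delta)f_j^\star$ with sum $1-\delta$.

Let $L_1=qmD$, where $D$ is the largest integer for which $L_{K+1}\le N$. Under (A1),
$$(2K+1)\log D=(1-o(1))\Lambda.$$
Lemma 6 and (A2) give
$$\sum_jf_jR_j\le\sum_k\sigma_k\le t-1+\delta+o(1).$$

For each $i$, sum (9) over those $j\ge i$ with $R_j-R_{i-1}\le1$. They form an initial interval, so (8) applies. The remaining $e_{ij}$ are nonnegative. We obtain
$$\sum_{j\ge i}e_{ij}\ge\sum_{j\ge i}f_j(1-R_j+R_{i-1})^+-\delta-o(1).$$
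Sum over $i$ and apply Lemma 3, noting that $c(\theta)\le1$:
$$\frac GK\ge\sum_jf_jg_R(j)-\delta-o(1)\ge c(\theta)-\theta(t-1)-\frac1K-4\delta-o(1).$$

All terms in Lemma 8 other than the first are bounded as $N\to\infty$. Therefore
$$\liminf_{N\to\infty}\frac{I(X;Y)}{T\Lambda}\ge\frac{2K}{2K+1}\Big(\lambda(t)-\frac2K-4\delta\Big).$$
The input distribution does not depend on the controller. Letting $K\to\infty$ and $\delta\to0$ sufficiently slowly with $N$ proves Theorem 1(2). ∎

## V. Growing Overheads and Differential Privacy

### A. Converse Proof of Theorem 2

In Section IV, take
$$D=2,\quad\delta=\tfrac12,\quad\kappa=\tfrac14,\quad f_j=\tfrac1{2K},\quad q=2K,\quad L_1=2Km.$$
Let $K$ be the largest integer with $2Km\,4^K\le N$. We may assume that $N/m$ is large, so that $K=\Theta(\Lambda)$, and that $g=\lfloor K/(224t)\rfloor\ge1$. Otherwise the claim is trivial for large enough $C_0$.

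Since $2K\le\log N\le w$, Lemma 6 gives $\sum_k\sigma_k\le5t$. By (7), $\eta_{ij}\le\frac1K\sum_{k=i}^j\sigma_k$. Summing (9) over $g<j\le K$ and $j-g<i\le j$ yields
$$G\ge\frac{3g(K-g)}{16K}-\frac{5tg^2}K-\frac{4tg}w\ge g\Big(\frac3{32}-\frac{7tg}K\Big)\ge\frac g{16}.$$

In each run of $2K$ requests, the set of types that remain non-idle is deterministic. If there are $s$ of them, their positions are uniform over at least $K^s$ possibilities. Thus $H(\Theta)\ge T\varphi\log K$. Lemma 8 now gives
$$\mathcal J\ge2G-2\log(G+1)-6\ge G-O(1)\ge c_0\Lambda/t-C_0 \tag{10}$$
for suitable absolute constants. ∎

### B. Proof of Corollary 1

Fix $V^{\tau-1}$ and the values. Two choices of $V_\tau$ give request prefixes that differ only in their last request. Extend both by the same suffix. Since the controller is online and $\epsilon$-differentially private, the two laws of $Y^\tau$ are within a factor $e^\epsilon$ of each other. Averaging over the values preserves this property. Hence $\mathcal J\le\epsilon\log e$, and (10) gives the result. ∎

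### C. Achievability Proof of Theorem 2

Let $t_1$ be a large absolute constant. If $t<t_1$, store every block in place. This leaks $\log N=O(\Lambda)$ bits per request.

Otherwise put $k=\lfloor t/t_1\rfloor$ and $\beta=\lceil(N/n_0)^{1/k}\rceil$. Use the buffer and bookkeeping of Section III, with spans $n_i=n_0\beta^i$ for $0\le i<k$. Whenever $\beta$ tables of one span exist, merge them into a table of the next span. For the largest span, merge them into the base table, which has span $N$.

A table of span $n$ now has $2n$ slots. It holds its versions and at least $n$ dummies in uniformly random order. After $n$ lookups, it is rebuilt with fresh dummies and a fresh order. A merge or rebuild reads every slot of the tables involved and permutes them within one request.

Suppose the requested version is in the $j$th table of its span. Take $j=1$ if it is in the buffer or the base table. The controller reads one slot from the base table and one from the $j$th table of every span that has such a table. It reads the requested version where that version is stored, and an unused dummy everywhere else.

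Each slot read is uniform among the unread slots of its table. Hence the law of $Y$ depends on the input only through the $T$ indices $j$. It follows that
$$\tfrac1T\mathcal L(X\to Y)\le\log\beta=O(\Lambda/t).$$
Lookups, rebuilds, merges, and bookkeeping each cost $O(kb)$ amortized reads per request. The overhead is therefore at most $t$ when $t_1$ is large enough. ∎

## VI. Discussion

For the Shannon cipher system, [1] shows that optimal mechanisms are based on quantization and that memoryless randomization is suboptimal in general. The optimal memory controller is also a quantizer: it reveals a coarse version of the time at which the requested block was last used. Equally spaced merges give leakage about $\Lambda/t$. Randomizing the schedule and adapting it to the workload gains a further factor approaching four. Coding across blocks gains nothing to first order.

Several questions remain.

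- The exact result assumes blocks large enough that bookkeeping is negligible, and our schemes make no attempt to save external space.
- Overhead is amortized, and the converse assumes that the adversary sees the boundaries between requests. For oblivious memories, the latter assumption was removed in [20].
- If only $m$ blocks of workspace are available within a request, our converses still hold, but we match them only in the cases listed in Remark 1.
- When $t$ is of order $\log(N/m)$, the leading constant remains unknown, even at zero leakage.

## Appendix: Proofs for Section II-B

### A. Proof of Lemma 1

The renewal function $U$ is continuous and strictly increasing on $[0,\infty)$. By (1), $U'(r)=U(r)-U(r-1)$. Let $\zeta=U'/U$. Then $\zeta=1$ on $[0,1)$, and for $r\ge1$,
$$\zeta(r)=1-\exp\Big(-\int_{r-1}^r\zeta\Big)\in(0,1).$$
Thus $\zeta$ is continuous on $[1,\infty)$, and there $\zeta'(r)$ has the sign of $\zeta(r)-\zeta(r-1)$. In particular, $\zeta$ strictly decreases on $[1,2]$. Suppose $\zeta(r)-\zeta(r-1)$ had a first zero $r_1>2$. Then $\zeta$ would strictly decrease on $[1,r_1]$, a contradiction. Hence $\zeta$ is nonincreasing.

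Let $\psi=U/\zeta-W$. We have $\psi(0)=1$ and $\psi'=-U\zeta'/\zeta^2\ge0$, and $\psi$ jumps upward at $1$. So $\psi$ is nondecreasing. Direct differentiation gives
$$\Big(\frac WU\Big)'=\frac{U'\psi}{U^2}>0,\qquad\Big(\frac{1+\theta W}U\Big)'=\frac{U'(\theta\psi-1)}{U^2}.$$
Since $W/U\sim r/2$, the first identity gives the bijection, and the minimum defining $c(\theta)$ exists. The second identity shows that $r(\theta)=\inf\{r:\theta\psi(r)\ge1\}$. It also shows that any given $r$ is a minimizer for $\theta=1/\psi(r)\in(0,1]$. The inequality for $c(\theta)$ follows from (2). Finally, $c(\theta)\to0$ because $U$ is unbounded. ∎

### B. Proof of Lemma 2

Fix $\theta\in(0,1]$, write $c=c(\theta)$, and let $A=cU-\theta W$. Then $A(0)=c$, $A\le1$, and $A(r(\theta))=1$. Once the derivative $A'=U(c\zeta-\theta)$ is negative, it stays negative. So $A$ is nondecreasing on $[0,r(\theta)]$.

Draw $\omega$ uniformly from $[0,1)$ and set
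$$S_\theta=\{A(\omega+k):k=0,1,\dots,\ \omega+k\le r(\theta)\}.$$
If $\alpha<c$, then $k_S(\alpha)=0$ and $\ell_S(\alpha)<c$. Otherwise let $r\le r(\theta)$ be the largest number with $A(r)=\alpha$. Then $\mathbf Ek_S(\alpha)=r$. The last point of $\omega+\mathbb Z$ not exceeding $r$ is uniform on $(r-1,r]$, and $A$ vanishes on negative arguments. By (1),
$$\mathbf E\ell_S(\alpha)=A(r)-\int_{r-1}^rA=c-\theta r.$$
In both cases,
$$\mathbf E\ell_S(\alpha)+\theta\,\mathbf Ek_S(\alpha)\le c(\theta)\le\lambda(t)+\theta(t-1). \tag{11}$$

Choose $0<\theta_1\le\theta_2\le1$ with $c(\theta_1)\le\lambda(t)$ and $r(\theta_2)\le t-1$. This is possible by Lemma 1. Given $p$, use $S_\theta$ with $\theta=(1-p)/p$ clipped to $[\theta_1,\theta_2]$.

- Without clipping, (11) is the claim.
- When clipping to $\theta_1$, combine (11) with $\mathbf E\ell_S(\alpha)\le\lambda(t)$.
- When clipping to $\theta_2$, combine (11) with $\mathbf Ek_S(\alpha)\le t-1$.

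The schedule has at most $r(\theta_1)+1$ points.

Renewal functions are subadditive, so $U(r)-U(r-1)\le U(1)=e$. Every gap is therefore at most $e\,c(\theta_2)$. Given $\gamma$, fix $\theta_2$ with $e\,c(\theta_2)\le\gamma$. This choice is admissible whenever $t\ge1+r(\theta_2)$. ∎

### C. Proof of Lemma 3

Fix $R$ and let $v=1/K+\max_j(g_R(j)+\theta R_j)$. We first show that $v\ge c(\theta)$. Define
$$A(u)=\tfrac1K\,|\{0\le i<K:R_i<u\}|.$$
For $u\in(R_{j-1},R_j]$,
$$A(u)-\int_{u-1}^uA+\theta u=\frac1K\sum_{i=0}^{j-1}(1-u+R_i)^++\theta u.$$
The right side is convex in $u$. At $u=R_j$ it equals $g_R(j)+\theta R_j$. At $u=R_{j-1}$ it equals $g_R(j-1)+\theta R_{j-1}+1/K$, where $g_R(0)=0$. Both values are at most $v$. Hence, on $[0,R_K]$,
$$A(u)\le v-\theta u+\int_{u-1}^uA.$$
By (1), the function $vU-\theta W$ satisfies this relation with equality. Grönwall's inequality, applied to the positive part of the difference, gives $A\le vU-\theta W$ on $[0,R_K]$.

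At $r=R_K$ we have $g_R(K)=1-\int_{r-1}^rA$. Therefore
$$1\le v-\theta r+\int_{r-1}^r(vU-\theta W)=vU(r)-\theta W(r),$$
which gives $v\ge c(\theta)$.

Each $g_R(j)$ is convex in $R$. So the set of vectors that dominate $(g_R(j)+\theta R_j)_{j\le K}$ for some $R$ is convex and upward closed. We have shown that it is disjoint from the open orthant $\{y:y_j<c(\theta)-1/K\text{ for all }j\}$. A separating hyperplane has a nonnegative normal vector. Normalizing this vector gives $f^\star$. ∎
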